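\documentclass[aps,prd,amsmath,amssymb,nofootinbib,preprint,tightenlines]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bE{\mathbf{E}}
\def\calM{\mathcal{M}}
\def\calB{\mathcal{B}}
\def\Fermi{\mathop{\rm Fermi}\nolimits}

\begin{document}

\title{Exact metric and sharp region of validity of multi-step Fermi coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the connection and the metric in multi-step Fermi normal
coordinates to all orders in the curvature, and determine how far the
coordinates extend.  Let $L$ be the total length of the steps and
$\kappa^2$ a bound on the Riemann tensor, both measured in the
transported frame.  For any dimension, signature and number of steps,
the coordinates are nondegenerate and our series converge when
$\kappa L<\pi/2$.  In the Riemannian case the metric lies between
$\cos^2\kappa L$ and $\cosh^2\kappa L$, and the coordinates are
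one-to-one on the region where $L$ is less than both $\pi/(2\kappa)$
and the injectivity radius of the base point.  These bounds are
optimal whenever there are two or more steps.  We also show that the
largest coordinate ball on which $n$-step coordinates are guaranteed
to be valid has radius of order $n^{-1/4}/\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Riemann normal coordinates label a point by the initial velocity of a
geodesic that reaches it from a base point $p$.  Fermi normal
coordinates \cite{MM} use two geodesics, the first along a chosen
direction and the second transverse to it.  Kontou and Olum \cite{KO}
allowed any number $n$ of geodesics, one for each subspace in a
decomposition of the tangent space $T_p$.  They expressed the
connection and the metric as integrals linear in the Riemann tensor,
extending formulas of Nesterov \cite{Nesterov}.  Their metric has an
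unspecified error $O(R^2)$, and their criterion for the validity of
the coordinates is $|R|X^2\ll1$, where $X$ is the size of the
coordinates.

More is known for one or two steps.  Nesterov gave an iteration for
the higher orders.  Taylor expansions to all orders, which involve all
derivatives of the curvature, were found around a point by M\"uller,
Schubert and van de Ven \cite{MSV} and around a submanifold by
Mukhopadhyay \cite{Mukhopadhyay}.  Exact Fermi coordinates are known in
special spacetimes \cite{KC}, and Hoegl, Hofmann and Koegler
\cite{HHK} estimated the size of normal patches by comparing
successive Taylor terms.  Rigorous bounds along a single geodesic come
from the Rauch and Berger comparison theorems \cite{CE}, and Chen and
LeFloch \cite{CL} bounded the injectivity radius of the Lorentzian
exponential map.  The classical comparison theorems need special
initial conditions for the Jacobi field.  These are in general lost at
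the corners of a multi-step path, so the theorems cannot simply be
applied to each step in turn.

Here we prove a sharp comparison theorem for the whole path, with
constants independent of $n$ and of the dimension, and with no
assumption on derivatives of the curvature.  Section~\ref{sec:Fermi}
sets up the exact equations.  In Sec.~\ref{sec:connection} we solve
them for the connection and obtain the optimal bounds of
Eq.~(\ref{eqn:sharp}).  The connection formula of Ref.~\cite{KO},
described there as exact, turns out to be the first term of a series.
In Sec.~\ref{sec:metric} we find the metric to all orders, with
optimal error terms.  In Sec.~\ref{sec:validity} we prove that the
coordinates are one-to-one on an explicit region, whose radius is
optimal in the Riemannian case.  Section~\ref{sec:steps} derives the
$n^{-1/4}$ law for coordinate balls, and Sec.~\ref{sec:conclusion} is
a summary.

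Our curvature conventions are those of Misner, Thorne and Wheeler
\cite{MTW}.

\section{Multi-step Fermi coordinates}\label{sec:Fermi}

Let $\calM$ be a smooth $d$-dimensional manifold with a metric $g$ of
any signature.  Fix a basis $\{\bE_{(\alpha)}\}$ of $T_p$, use it to
identify $T_p$ with $\mathbb{R}^d$, and write
$\eta_{\alpha\beta}=g(\bE_{(\alpha)},\bE_{(\beta)})$.  Divide the
indices into nonempty sets $c_1,\ldots,c_n$.  Let $\Pi_j$ be the
projection that keeps the components in $c_j$, and let
$X_{(j)}=\Pi_jX$.  We write $|\cdot|$ for the Euclidean norm of a
column of components, $\|\cdot\|$ for the associated operator norm,
and $I$ for the identity matrix.  The basis is arbitrary, except that
by ``the Riemannian case'' we always mean that $g$ is positive
definite and $\eta=I$.

One parameter $s\in[0,n]$ will serve for all the steps, with step $j$
occupying $[j-1,j]$.  Let $\chi_j(s)$ be 0 before step $j$, 1 after
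it, and linear during it.  Define
\be
P(s)=\sum_{j=1}^n\chi_j(s)\Pi_j,\qquad x(s)=P(s)X,\qquad v(s)=\dot x(s),
\ee
where a dot denotes $d/ds$.  Thus $v=X_{(j)}$ during step $j$, and the
diagonal matrix $P$ increases from $0$ to $I$.  Let $\gamma_X(s)$ be
the path from $p$ whose velocity has components $v(s)$ in the frame
$E(s)$ obtained by parallel transport of the basis along the path.  It
consists of $n$ geodesic segments, and the map of Ref.~\cite{KO} is
$\Fermi_p(X)=\gamma_X(n)$.  This map is smooth on the open set of $X$
for which the segments exist, and $\gamma_X(s)=\Fermi_p(x(s))$.  Until
Sec.~\ref{sec:validity} we fix $X$ in this set.

Let $R_s(a,b)$ be the matrix
${R^\alpha}_{\beta\gamma\delta}a^\gamma b^\delta$ at $\gamma_X(s)$, in
the frame $E(s)$.  Choose $\kappa>0$ so that along the path
\be\label{eqn:Rbound}
\|R_s(a,b)\|\le\kappa^2|a||b|\qquad\text{for all }a,b.
\ee
In the Riemannian case this condition is the same in all orthonormal
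frames.  It implies that the sectional curvatures lie in
$[-\kappa^2,\kappa^2]$, and it holds if they lie in
$[-3\kappa^2/4,3\kappa^2/4]$ \cite{Karcher}.  We measure the path by
\be
L(X)=\sum_{j=1}^n|X_{(j)}|,\qquad
\tau(s)=\kappa\int_0^s|v|\,ds',\qquad \theta=\tau(n)=\kappa L.
\ee

Now vary the coordinates in a direction $\xi$, and let
$W(s,t)=\gamma_{X+t\xi}(s)$.  At $t=0$ define a vector $J(s)$ and a
matrix $\Omega(s)$ by $\partial_tW=EJ$ and $D_tE=E\Omega$, where $D$ is
the covariant derivative.  We have $\partial_sW=E\dot P(X+t\xi)$ and
$D_sE=0$.  The identities $D_s\partial_tW=D_t\partial_sW$ and
$[D_s,D_t]=R(\partial_sW,\partial_tW)$ therefore give
\be\label{eqn:variation}
\dot J=\dot P\xi+\Omega v,\qquad \dot\Omega=R_s(v,J),\qquad
J(0)=0,\quad\Omega(0)=0,
\ee
with $J$ and $\Omega$ continuous at the corners.  These are the
standard variation equations for the development of a curve; see, for
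example, Refs.~\cite{Driver,Yu}.  Eliminating $\Omega$ gives the
equivalent equation
\be\label{eqn:Volterra}
J=P\xi+TJ,\qquad
(Tf)(s)=\int_0^s ds'\,R_{s'}\bigl(v(s'),f(s')\bigr)\,[x(s)-x(s')].
\ee

The derivative of $\Fermi_p$ at $X$, written in the transported frame,
is the matrix $Z$ defined by $Z\xi=J(n)$.  We call the coordinates
nondegenerate at $X$ if $Z$ is invertible.  The transported frame is
then a smooth field near $\Fermi_p(X)$, and its connection matrix
${\omega(\zeta)^\gamma}_\alpha=\zeta^\beta\nabla_\beta E^\gamma_{(\alpha)}$
is given by
\be\label{eqn:omega}
\omega(\zeta)=\Omega(n)=\int_0^n ds\,R_s(v,J),\qquad \zeta=J(n).
\ee

\section{Connection}\label{sec:connection}

To evaluate Eq.~(\ref{eqn:omega}) we need the solution $J$ with a
prescribed final value $\zeta$.  Substituting $\xi=\zeta-(TJ)(n)$ in
Eq.~(\ref{eqn:Volterra}) gives
\be\label{eqn:Fredholm}
J=P\zeta+GJ,\qquad (Gf)(s)=(Tf)(s)-P(s)\,(Tf)(n).
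\ee
We will show that $G$ is a contraction when $\theta<\pi/2$.

Wirtinger's inequality \cite{HLP} states that a function on an
interval of length $\ell$ that vanishes at one end has $L^2$ norm at
most $2\ell/\pi$ times that of its derivative.  If it vanishes at both
ends, the factor is $\ell/\pi$.  Let $m(s)\ge0$ be a weight that is
constant on each step, and put $\ell=\int_0^nm\,ds$ and
$\|f\|_m^2=\int_0^nm|f|^2ds$.  If $u(s)=\int_0^smh\,ds'$, then changing
variable to $\int_0^sm\,ds'$ gives
\be\label{eqn:W1}
\|u\|_m\le\frac{2\ell}{\pi}\|h\|_m.
\ee
For $u$ with values in $\mathbb{R}^d$, the same constant works after
the final value is removed step by step:
\be\label{eqn:W2}
\|u-Pu(n)\|_m\le\frac{2\ell}{\pi}\|h\|_m.
\ee
To see this, let $u_j=\Pi_ju$.  The function $u_j-\chi_ju_j(n)$ is the
average over $s_0\in[j-1,j]$ of the functions equal to $u_j(s)$ for
$s<s_0$ and to $u_j(s)-u_j(n)$ for $s>s_0$.  Applying Wirtinger's
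inequality separately on $[0,s_0]$ and $[s_0,n]$, we see that each of
these has norm at most $(2\ell/\pi)\|\Pi_jh\|_m$.  So does their
average.  Squaring and summing over $j$ proves Eq.~(\ref{eqn:W2}).

Now take $m=|v|$, so that $\ell=L$, and $u=Tf$.  Then $\dot u=mh$ with
$|h(s)|\le\kappa^2\int_0^sm|f|\,ds'$.  Equation~(\ref{eqn:W2}),
followed by Eq.~(\ref{eqn:W1}), gives
\be
\|Gf\|_m\le(2\theta/\pi)^2\|f\|_m.
\ee
Also $\sup|Gf|\le2\kappa^2L^{3/2}\|f\|_m$.  So for $\theta<\pi/2$ and
any $\zeta$, the series $J=\sum_{k\ge0}G^kP\zeta$ converges uniformly
to a solution of Eq.~(\ref{eqn:Fredholm}).  This $J$ solves
Eq.~(\ref{eqn:Volterra}) with $\xi=\zeta-(TJ)(n)$, and $Z\xi=\zeta$.
Hence $Z$ is onto.  We have shown that \emph{for $\theta<\pi/2$ the
coordinates are nondegenerate, and}
\be\label{eqn:connection}
\omega(\zeta)=\sum_{k=0}^\infty\int_0^nds\,R_s\bigl(v,G^kP\zeta\bigr),
\qquad
Z^{-1}\zeta=\zeta-\sum_{k=0}^\infty(TG^kP\zeta)(n).
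\ee
Term $k$ has degree $k+1$ in the Riemann tensor.  Since
$\|P\zeta\|_m\le\sqrt L|\zeta|$, the Schwarz inequality bounds term
$k$ of $\omega(\zeta)$ by $\kappa\theta(2\theta/\pi)^{2k}|\zeta|$.

If $\zeta$ is the basis vector with index $\beta\in c_j$, then
$P\zeta=\chi_j\zeta$, and the $k=0$ term is the connection formula of
Ref.~\cite{KO}.  That formula takes the separation of neighboring
paths to be its flat value $P\zeta$.  The remaining terms correct the
separation, and we will see in Sec.~\ref{sec:metric} that they do not
vanish in general.

Next we bound the sums in Eq.~(\ref{eqn:connection}).  Choose units
with $\kappa=1$, and take $|\zeta|=1$ and $u=TJ$, so that
$\dot u=\Omega v$.  Equation~(\ref{eqn:Fredholm}) can be written
\be\label{eqn:convex}
J(s)=P(s)\left[\zeta-\int_s^n\dot u\,ds'\right]
+[I-P(s)]\int_0^s\dot u\,ds'.
\ee
Define a curve $w=(w_1,w_2,w_3)$ in $\mathbb{R}^3$ by
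\be
w_1=1+\int_s^n|P^{1/2}\dot u|\,ds',\quad
w_2=\int_0^s|(I-P)^{1/2}\dot u|\,ds',\quad
w_3=\int_0^s|v||J|\,ds'.
\ee
Each component of Eq.~(\ref{eqn:convex}) is a convex combination of
two numbers.  By convexity of the square, and then because $P$
increases with $s$,
\be
|J(s)|^2\le\left|P(s)^{1/2}\left[\zeta-\int_s^n\dot u\,ds'\right]\right|^2
+\left|[I-P(s)]^{1/2}\int_0^s\dot u\,ds'\right|^2\le w_1^2+w_2^2.
\ee
Equation~(\ref{eqn:variation}) gives $\|\Omega\|\le w_3$, so
$|\dot u|\le\dot\tau w_3$.  Therefore
\be
|\dot w|^2=|\dot u|^2+\dot\tau^2|J|^2\le\dot\tau^2|w|^2.
\ee
The unit vector $w/|w|$ thus moves with speed at most $\dot\tau$.  It
starts at $(1,0,0)$, so its angle from that direction is at most
$\tau<\pi/2$, and $w_3\le w_1\tan\tau$.  It follows that
$-\dot w_1\le|\dot u|\le\dot\tau w_1\tan\tau$, which says that
$w_1/\cos\tau$ is nondecreasing.  Since $w_1(n)=1$,
\be
w_1\le\frac{\cos\tau}{\cos\theta},\qquad
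w_3\le\frac{\sin\tau}{\cos\theta}.
\ee
Finally, $\|\omega(\zeta)\|\le w_3(n)$ and
$|Z^{-1}\zeta-\zeta|=|u(n)|\le\int_0^n\dot\tau w_3\,ds$.  Restoring
$\kappa$, we conclude that \emph{for $\theta<\pi/2$, with any number
of steps and any signature,}
\be\label{eqn:sharp}
\|\omega(\zeta)\|\le\kappa|\zeta|\tan\theta,\qquad
\|Z^{-1}-I\|\le\sec\theta-1.
\ee

\section{Metric}\label{sec:metric}

The matrix of metric components in Fermi coordinates is
$g=Z^{\sf T}\eta Z$, so we need to solve Eq.~(\ref{eqn:Volterra}) with
$\xi$ given.  Since $\kappa|x(s)-x(s')|\le\tau(s)-\tau(s')$, we have
\be
|(Tf)(s)|\le\int_0^sds'\,\dot\tau(s')\,[\tau(s)-\tau(s')]\,|f(s')|.
\ee
By induction, $|(T^kP\xi)(s)|\le|\xi|\,\tau(s)^{2k}/(2k)!$.  The
iteration therefore converges for every $\theta$, and
\be\label{eqn:Z}
Z=\sum_{k=0}^\infty Z_k,\qquad Z_k\xi=(T^kP\xi)(n),\qquad
\|Z_k\|\le\frac{\theta^{2k}}{(2k)!}.
\ee
This extends the iteration of Ref.~\cite{Nesterov} to $n$ steps.  The
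first terms are $Z_0=I$ and
\begin{align}
Z_1\xi&=\int_0^nds\,R_s\bigl(v(s),P(s)\xi\bigr)[X-x(s)],\\
Z_2\xi&=\int_0^nds\int_0^sds'\,
R_s\Bigl(v(s),\,R_{s'}\bigl(v(s'),P(s')\xi\bigr)[x(s)-x(s')]\Bigr)[X-x(s)].
\end{align}
Thus \emph{wherever the Fermi map is defined, the exact metric is}
\be\label{eqn:metric}
g=\eta+\sum_{k=1}^\infty g_k,\qquad
g_k=\sum_{i=0}^kZ_i^{\sf T}\eta Z_{k-i},\qquad
\|g_k\|\le\|\eta\|\frac{(2\theta)^{2k}}{2\,(2k)!}.
\ee
The matrix $Z_1$ is the quantity $F$ of Ref.~\cite{KO}, and $\eta+g_1$
is the metric found there.  Its error obeys
\be\label{eqn:error}
\|g-\eta-g_1\|\le\|\eta\|\,(\sinh^2\theta-\theta^2).
\ee

Equation~(\ref{eqn:Z}) gives $\|Z-I\|\le\cosh\theta-1$.  By itself
this would show that $Z$ is invertible only for $\cosh\theta<2$.
Together with Eq.~(\ref{eqn:sharp}), it shows that \emph{for all
$\theta<\pi/2$,}
\be\label{eqn:gbounds}
\|g-\eta\|\le\|\eta\|\sinh^2\theta,\qquad
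\|g^{-1}-\eta^{-1}\|\le\|\eta^{-1}\|\tan^2\theta,
\ee
\emph{and in the Riemannian case}
\be\label{eqn:Rauch}
|\xi|^2\cos^2\theta\le g_{ab}\xi^a\xi^b\le|\xi|^2\cosh^2\theta.
\ee

These bounds are attained for every $n\ge2$, every partition and every
signature.  Take an orthonormal basis in a space of constant
curvature, so that
$R_s(a,b)=\pm\kappa^2(ab^{\sf T}-ba^{\sf T})\eta$, which satisfies
Eq.~(\ref{eqn:Rbound}).  For each $j$ let $e_j$ be a basis vector with
index in $c_j$, and choose $X=Le_n$ and $\xi=e_1$.  The last step
begins with $J=e_1$ and $\dot J=0$, and during it
$\ddot J=\mp\theta^2\eta(e_n,e_n)J$.  For one sign of the curvature,
$Ze_1=e_1\cosh\theta$.  This gives equality in
Eqs.~(\ref{eqn:Z}), (\ref{eqn:metric}) and (\ref{eqn:error}), in the
first of Eqs.~(\ref{eqn:gbounds}), and on the right of
Eq.~(\ref{eqn:Rauch}).  For the other sign,
\be\label{eqn:sphere}
Ze_1=e_1\cos\theta,\qquad
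\Omega(n)=\frac{\sin\theta}{\kappa}R(e_n,e_1),\qquad
\omega(e_1)=\frac{\tan\theta}{\kappa}R(e_n,e_1).
\ee
As $Z$ is diagonal here, this gives equality in Eq.~(\ref{eqn:sharp})
and in the remaining bounds.  At $\theta=\pi/2$ the coordinates
degenerate and the series for the connection diverges.  The formula of
Ref.~\cite{KO} gives $(\theta/\kappa)R(e_n,e_1)$ in this example.  It
is therefore correct only to first order, whether the derivative is
taken along the frame vector or along the coordinate vector.

A stronger statement holds when $c_1$ has a single index.  If $f$ is a
multiple of $e_1$ during the first step, then $R_s(v,f)=0$ there, and
$Tf$ and $Gf$ are again multiples of $e_1$ during that step.  So the
first step contributes to none of the integrals in our series, and we
may set $v=0$ there in the estimates.  All results of
Secs.~\ref{sec:connection} and \ref{sec:metric} then hold with
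\be
\theta=\kappa\sum_{j=2}^n|X_{(j)}|,
\ee
and Eq.~(\ref{eqn:Rbound}) is needed only on the later steps.  In
particular, Fermi coordinates about a timelike \cite{MM} or null
\cite{BFW} geodesic of any length are nondegenerate for
$|X_{(2)}|<\pi/(2\kappa)$.  For a timelike geodesic in de Sitter space
this is exactly the distance to the horizon, where the coordinates are
known to fail \cite{KC}.

\section{Region of validity}\label{sec:validity}

A nondegenerate metric does not prevent two distant values of $X$ from
labeling the same point.  We now rule this out, starting with the
Riemannian case.

\emph{Suppose that $\exp_p$ maps the ball $|y|<\rho$ diffeomorphically
onto a region $\calB$ in which Eq.~(\ref{eqn:Rbound}) holds, and that
$\kappa\rho\le\pi/2$.  Then, in the Riemannian case, $\Fermi_p$ maps
the set $L(X)<\rho$ diffeomorphically onto an open subset of $\calB$.}

We set $\kappa=1$ for the proof.  A path from $p$ of length less than
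$\rho$ stays in a compact subset of $\calB$.  So $\Fermi_p$ is defined
for $L<\rho$, and it is a local diffeomorphism by
Sec.~\ref{sec:connection}.  Only injectivity remains.

We need the known fact \cite{Jost} that two points of $\calB$ are
joined by exactly one geodesic in $\calB$, which has length less than
$\pi$ and depends smoothly on its ends.  We recall the reason.  If $r$
is the radial normal coordinate, the Hessian comparison theorem gives
$\nabla\nabla\cos r\le-g\cos r$.  Along a unit speed geodesic in
$\calB$, the positive function $f=\cos r$ therefore obeys $f''\le-f$.
Hence the geodesic is shorter than $\pi$, so it has no conjugate
points, and $r$ is largest at one of its ends.  The map sending a
geodesic $[0,1]\to\calB$ to its pair of ends is thus a proper local
diffeomorphism.  Its domain is connected and $\calB\times\calB$ is
simply connected, so it is a diffeomorphism.

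Suppose now that $\Fermi_p(X)=\Fermi_p(Y)$, with $L(X),L(Y)<\rho$.
Denote the frames along the two paths by $E_0$ and $E_1$, and let
$v_0=\dot PX$ and $v_1=\dot PY$.  Let $W(s,t)$, $0\le t\le1$, be the
geodesic in $\calB$ from $\gamma_X(s)$ to $\gamma_Y(s)$.  Its length
$l(s)$ vanishes at $s=0$ and $s=n$.  Choose an orthonormal frame
$F(s,t)$ that is parallel in $t$ and equals the original basis at
$s=0$, and write
\be
\partial_tW=F\Delta,\quad\partial_sW=FV,\quad D_sF=F\Gamma,\quad
E_i(s)=F(s,i)Q_i(s)\quad(i=0,1).
\ee
Here $\Delta$ depends only on $s$, $|\Delta|=l$, and $V(s,i)=Q_iv_i$.
The matrices $Q_i$ are orthogonal, with $Q_i(0)=I$.  Replacing $F$ by
$FO(s)$, where $\dot O=-(\int_0^1\Gamma\,dt)O$ and $O(0)=I$, we can
arrange that
\be\label{eqn:gauge}
\int_0^1\Gamma(s,t)\,dt=0.
\ee

The identities that led to Eq.~(\ref{eqn:variation}) now read
$\dot\Delta+\Gamma\Delta=\partial_tV$ and
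$\partial_t\Gamma=R(\Delta,V)$.  Integrating the first over $t$ gives
\be\label{eqn:Deltadot}
\dot\Delta=Q_1v_1-Q_0v_0.
\ee
Thus $\Delta=P(Y-X)+u$, where
\be\label{eqn:u}
\dot u=(Q_1-I)v_1-(Q_0-I)v_0,\qquad u(0)=0.
\ee
Since $\Delta(n)=0$,
\be\label{eqn:Delta}
X-Y=u(n),\qquad\Delta=u-Pu(n).
\ee
The second identity and Eq.~(\ref{eqn:gauge}) give
\be
\Gamma(s,1)=\int_0^1t\,R(\Delta,V)\,dt,\qquad
\Gamma(s,0)=-\int_0^1(1-t)\,R(\Delta,V)\,dt.
\ee
Let $\nu(s,t)$ be the norm of the part of $V$ orthogonal to $\Delta$,
with $\nu=0$ where $l=0$.  Then $\|R(\Delta,V)\|\le l\nu$.  Because
$E_i$ is parallel, $\dot Q_i=-\Gamma(s,i)Q_i$, and so
\be\label{eqn:Qdot}
\|\dot Q_1\|\le l\int_0^1t\,\nu\,dt,\qquad
\|\dot Q_0\|\le l\int_0^1(1-t)\,\nu\,dt.
\ee
It suffices to show that $l$ vanishes identically, for then $Q_i=I$,
$u=0$ and $X=Y$.

Introduce
\be
m_t=(1-t)|v_0|+t|v_1|,\qquad m=\int_0^1m_t\,dt,\qquad
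q_t(s)=\int_0^sl(s')\,\nu(s',t)\,ds'.
\ee
The integral of $m_t$ over $s$ is $(1-t)L(X)+tL(Y)<\pi/2$, and
likewise $\ell=\int m\,ds<\pi/2$.  Nothing changes during a step with
$m=0$, and we omit such steps from the integrals below.
Equations~(\ref{eqn:u}) and (\ref{eqn:Qdot}) give
$|\dot u|\le\int_0^1m_tq_t\,dt$, so that
$|\dot u|^2/m\le\int_0^1m_tq_t^2\,dt$ by the Schwarz inequality.  Apply
Eq.~(\ref{eqn:W2}) to $\Delta$ with weight $m$, and then
Eq.~(\ref{eqn:W1}) to $q_t$ with weight $m_t$ for each $0<t<1$.  The
result is
\be\label{eqn:loop}
\int ml^2\,ds\le\left(\frac{2\ell}{\pi}\right)^2
\int ds\,l^2\int_0^1\frac{\nu^2}{m_t}\,dt.
\ee
We will show that the double integral is at most $\int ml^2ds$.  As
$2\ell/\pi<1$, this will force $l=0$.

The orthogonal part of $V$ is a Jacobi field in $t$, so
$\partial_t^2\nu\ge-l^2\nu$ wherever $\nu>0$.  For $0<l<\pi$, Sturm
comparison gives
\be\label{eqn:Jacobi}
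\nu(s,t)\le\frac{\nu_0\sin((1-t)l)+\nu_1\sin(tl)}{\sin l},
\qquad\nu_i=\nu(s,i).
\ee
Using $(a+b)^2/(A+B)\le a^2/A+b^2/B$, and omitting any term with
$v_i=0$, we find
\be
\int_0^1\frac{\nu^2}{m_t}\,dt\le\frac{N(l)}{2}\sum_{i=0}^1\frac{\nu_i^2}{|v_i|},
\qquad N(l)=\frac{2}{\sin^2l}\int_0^1\frac{\sin^2(tl)}{t}\,dt.
\ee
Let $\sigma_i$ be the component of $Q_iv_i$ along $\Delta/l$.  Then
$\nu_i^2=|v_i|^2-\sigma_i^2$, and $\dot l=\sigma_1-\sigma_0$ by
Eq.~(\ref{eqn:Deltadot}).  The same elementary inequality gives
$\sum_i\sigma_i^2/|v_i|\ge\dot l^2/(2m)$, so
\be\label{eqn:gain}
\int_0^1\frac{\nu^2}{m_t}\,dt\le N(l)\left(m-\frac{\dot l^2}{4m}\right).
\ee
The factor $N$ exceeds 1, but the term in $\dot l^2$ will make up for
this.

Since $|\dot l|\le2m$ and $l$ vanishes at both ends, we have
$l\le\ell<\pi/2$.  In this range
\be\label{eqn:N}
N(l)\le(1+l^2/8)^2.
\ee
Indeed, the Taylor polynomials of $\sin^2$ of degrees 6 and 8 bound it
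from above and from below, respectively.  With $\lambda=l^2<5/2$, it is
therefore enough to check the positivity of
\begin{multline}
\left(1+\frac\lambda8\right)^2
\left(1-\frac\lambda3+\frac{2\lambda^2}{45}-\frac{\lambda^3}{315}\right)
-\left(1-\frac\lambda6+\frac{2\lambda^2}{135}\right)\\
=\lambda\left[\frac1{12}-\frac{329\lambda}{8640}+\frac{11\lambda^2}{4032}
-\frac{\lambda^3}{10080}-\frac{\lambda^4}{20160}\right].
\end{multline}
The bracket decreases on $[0,5/2]$ and exceeds $10^{-3}$ at $5/2$,
which proves Eq.~(\ref{eqn:N}).

Put $\Psi=l^2/4+l^4/64$, so that $\dot\Psi=l(1+l^2/8)\dot l/2$.
Equations~(\ref{eqn:gain}) and (\ref{eqn:N}) give
\be\label{eqn:pointwise}
l^2\int_0^1\frac{\nu^2}{m_t}\,dt\le
ml^2+m\left(\frac{l^4}{4}+\frac{l^6}{64}\right)-\frac{\dot\Psi^2}{m}
\le ml^2+4m\Psi^2-\frac{\dot\Psi^2}{m},
\ee
which also holds trivially where $l=0$.  Because $\Psi$ vanishes at
both ends, Wirtinger's inequality gives
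\be
\int\frac{\dot\Psi^2}{m}\,ds\ge\frac{\pi^2}{\ell^2}\int m\Psi^2ds
\ge4\int m\Psi^2ds.
\ee
So the integral of Eq.~(\ref{eqn:pointwise}) is at most
$\int ml^2ds$.  Equation~(\ref{eqn:loop}) now gives $l=0$, and the
proof is complete.

Neither restriction on $\rho$ can be relaxed.  On the sphere of
curvature $\kappa^2$, with $n\ge2$, the coordinates
$te_1+\pi e_n/(2\kappa)$ label the same point for all $t$.  On a flat
cylinder of circumference $2\rho$ in the direction $e_1$, so do
$\pm\rho e_1$.

In indefinite signature a change of frame can be a boost, so the proof
above does not apply.  We can still obtain a region whose radius is
independent of $n$ and $d$.  As in Ref.~\cite{CL}, we bound the
curvature in the frame $\hat E$ transported along radial geodesics
from $p$.

\emph{Suppose that $\exp_p$ is a diffeomorphism of the ball $|y|<\rho$
onto its image, that Eq.~(\ref{eqn:Rbound}) holds there in the frame
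$\hat E$, and that $\kappa\rho\le1/2$.  Then, in any signature,
$\Fermi_p$ is a diffeomorphism of the set $L(X)<3\rho/4$ onto its
image.}

Again set $\kappa=1$, and let $\hat Z$ and $\hat\omega$ refer to the
one-step coordinates $y$.  By Eq.~(\ref{eqn:sharp}),
$\|\hat Z^{-1}-I\|\le\sec(1/2)-1<1/7$ and
$\|\hat\omega(\zeta)\|\le1.1|y||\zeta|$.  Write
$\gamma_X(s)=\exp_py(s)$ and $E=\hat EH$, so that
\be
\dot y=\hat Z^{-1}Hv,\qquad\dot H=-\hat\omega(Hv)H.
\ee
As long as $|y|<\rho$ and $\|H^{\pm1}-I\|<1/7$, we have
$|y|\le(8/7)^2\tau\le48\rho/49$ and
$\|\hat\omega(Hv)\|\le5\tau\dot\tau/3$.  Since $\tau<3/8$, Gronwall's
inequality gives $\|H^{\pm1}-I\|\le e^{15/128}-1<0.13$.  Neither
condition can therefore fail, and the whole path exists.  In the frame
$E$, Eq.~(\ref{eqn:Rbound}) holds with $\kappa=(8/7)^2$, for which
$\theta<1/2$.  Thus $\|Z-I\|\le\cosh(1/2)-1<1/7$.  The derivative of
$\exp_p^{-1}\circ\Fermi_p$ is $\hat Z^{-1}HZ$, which differs from $I$
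by at most $(8/7)^3-1<1/2$.  A map with this property on a convex set
is injective and has invertible derivative, as required.

\section{Number of steps}\label{sec:steps}

The largest ball inside the region $\kappa L<\pi/2$ has radius
$\pi/(2\kappa\sqrt n)$.  When there are many steps the coordinates
remain valid on a much larger ball, because a path made of many
orthogonal segments is much longer than its chord.

For $s\ge s'$ we have $|x(s)-x(s')|\le|X-x(s')|$.  Iterating
Eq.~(\ref{eqn:Volterra}) with this estimate gives
$\|Z_k\|\le\mu^k/k!$, and hence $\|Z\|\le e^\mu$, where
\be\label{eqn:mu}
\mu=\kappa^2\int_0^n|v||X-x|\,ds\le\kappa^2|X|^2\sqrt{n/2}.
\ee
The last bound follows from the Schwarz inequality and
\be
\int_0^n|v|^2|X-x|^2ds=\frac13\sum_j|X_{(j)}|^4
+\sum_{j<k}|X_{(j)}|^2|X_{(k)}|^2\le\frac{|X|^4}{2}.
\ee

There is a similar estimate for $G$.  Let $C$ be any bounded matrix
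function and $u(s)=\int_0^sC(s')[x(s)-x(s')]\,ds'$.  With
$s''=\max(s,s')$, put $a=x(s'')-x(s')$ and $b=X-x(s'')$.  Then
\be
u(s)-P(s)u(n)=\int_0^nds'\,\bigl\{[I-P(s)]C(s')a-P(s)C(s')b\bigr\}.
\ee
By convexity in each component, the squared norm of the integrand is
at most $\|C\|^2(|a|^2+|b|^2)$.  Corresponding components of $a$ and
$b$ never have opposite signs, so $|a|^2+|b|^2\le|a+b|^2$.  Thus
\be\label{eqn:chord}
\sup|u-Pu(n)|\le\int_0^n\|C\|\,|X-x|\,ds.
\ee
In particular $\sup|Gf|\le\mu\sup|f|$, so we can solve
Eq.~(\ref{eqn:Fredholm}) by iteration whenever $\mu<1$.  Therefore
\emph{in any signature, if the path exists and obeys
Eq.~(\ref{eqn:Rbound}), the coordinates are nondegenerate and
Eq.~(\ref{eqn:connection}) holds when}
\be\label{eqn:lower}
\kappa^2|X|^2<\sqrt{2/n}.
\ee

The coordinates are also one-to-one on a ball of this order.  \emph{In
the Riemannian case, with $\calB$ and $\rho\le\pi/(2\kappa)$ as in
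Sec.~\ref{sec:validity} and $n\ge2$, $\Fermi_p$ is a diffeomorphism of
the ball $|X|<r_0$ onto its image, where}
\be\label{eqn:r0}
r_0=\min\left\{\frac{2\rho}{3},\ \frac{1}{\sqrt2\,\kappa\,n^{1/4}}\right\}.
\ee
To prove this, set $\kappa=1$.  Let $r_1\le r_0$ be the largest radius
such that $\Fermi_p$ is defined for $|X|<r_1$ with values in $\calB$.
Since $|x(s)|\le|X|$, the corresponding paths lie in $\calB$, and
$\|Z\|\le e^{1/\sqrt8}<3/2$ on this ball.  The paths therefore stay in
$r\le3r_1/2$.  If $r_1<r_0$, that is a compact subset of $\calB$, and
continuous dependence of the paths on $X$ would let us increase $r_1$.
Hence $r_1=r_0$.

If $X$ and $Y$ in this ball have the same image, we repeat the
construction that led to Eqs.~(\ref{eqn:u})--(\ref{eqn:Qdot}) and
(\ref{eqn:Jacobi}), which used only that the paths lie in $\calB$.  By
the first variation formula, $l(s)$ is at most the length of any curve
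in $\calB$ with the same ends.  Using the image of the segment from
$P(s)X$ to $P(s)Y$, we get $l\le3r_0<1.8$, so $l/\sin l<2$.
Equation~(\ref{eqn:Jacobi}) gives $\nu\le2m_t$, and then
$\|\dot Q_0\|+\|\dot Q_1\|\le2lm$.  By Eq.~(\ref{eqn:u}), $u$ is the
difference of two functions of the form used in
Eq.~(\ref{eqn:chord}), one with $C=\dot Q_1$ and the path of $Y$, the
other with $C=\dot Q_0$ and the path of $X$.  So
$\sup l\le2r_0\ell\sup l$.  Since $\ell<\sqrt n\,r_0$, we have
$2r_0\ell<1$.  Thus $l=0$ and $X=Y$.

The exponent $1/4$ cannot be improved.  \emph{For $n\ge3$, any
partition, and any $r_2$ with}
\be\label{eqn:upper}
\kappa^2r_2^2>\frac{2}{\sqrt{n-2}},
\ee
\emph{there is a complete Riemannian metric on $\mathbb{R}^d$, obeying
Eq.~(\ref{eqn:Rbound}) everywhere and with injectivity radius at least
$\pi/(2\kappa)$, whose Fermi coordinates degenerate at a point with
$|X|=r_2$.}

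To construct it, let $p$ be the origin, $z$ the Cartesian coordinate
along $e_1$, and $y^a$ the other Cartesian coordinates.  Let $S(y)$ be
a smooth, compactly supported, symmetric matrix with
$\sup\|S\|<\kappa^2$, and take the metric
\be
dz^2+\left[\delta_{ab}
-2\epsilon^2\left(1-\cos\frac z\epsilon\right)S_{ab}(y)\right]dy^ady^b.
\ee
For small $\epsilon$ it is uniformly close to the Euclidean metric,
and so is complete.  Its Christoffel symbols are uniformly
$O(\epsilon)$.  Up to uniform errors $O(\epsilon)$, the only
independent curvature components are
$R_{zazb}=S_{ab}\cos(z/\epsilon)$.  In matrix form,
\be\label{eqn:Rexample}
R(a,b)=\left[e_1(SU)^{\sf T}-(SU)e_1^{\sf T}\right]\cos\frac z\epsilon
+O(\epsilon)|a||b|,\qquad U=a^zb-b^za.
\ee
Here $U$ and $SU$ are orthogonal to $e_1$, and $|U|\le|a||b|$.  So
Eq.~(\ref{eqn:Rbound}) holds everywhere when $\epsilon$ is small.
Geodesics of length at most $\pi/\kappa$ are then nearly straight and
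cannot form loops, so Klingenberg's lemma \cite{CE} gives the stated
injectivity radius.  On the hyperplane $z=0$, the Christoffel symbols
and the error in Eq.~(\ref{eqn:Rexample}) vanish exactly.

Choose
\be
X=\alpha(e_2+\cdots+e_{n-1})+\beta e_n,\qquad
\alpha=\frac{r_2}{\sqrt{2(n-2)}},\qquad\beta=\frac{r_2}{\sqrt2}.
\ee
Its path is the Euclidean polygon $x(s)$, which lies in $z=0$, and $E$
is the Cartesian frame.  Take
\be
S=\sum_{j=2}^{n-1}\phi_j(y)\left(e_je_n^{\sf T}+e_ne_j^{\sf T}\right).
\ee
The smooth functions $\phi_j$ are to have disjoint compact supports,
each meeting the path only in the interior of step $j$.  We require
$0\le\phi_j<\kappa^2$, with mean value $1/[(n-2)\alpha\beta]$ along
step $j$.  This is possible by Eq.~(\ref{eqn:upper}).

Now solve Eq.~(\ref{eqn:variation}) with $\xi=e_1$.  After the first
step, $J=e_1$ and $\Omega=0$.  During step $j$, for $2\le j\le n-1$, we
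have $R_s(v,e_1)=\alpha\phi_jM$, where
$M=e_ne_1^{\sf T}-e_1e_n^{\sf T}$.  Since $M$ annihilates
$e_2,\ldots,e_{n-1}$, $J$ remains equal to $e_1$ while $\Omega$ grows
to $M/\beta$.  On the last step the curvature vanishes and
$\dot J=Me_n=-e_1$.  Thus $Ze_1=J(n)=0$, as claimed.

Let $r_n^*$ be the largest radius such that $n$-step coordinates are
nondegenerate for $|X|<r_n^*$ on every complete Riemannian manifold
obeying Eq.~(\ref{eqn:Rbound}).  Equations~(\ref{eqn:lower}) and
(\ref{eqn:upper}) show that for $n\ge3$
\be\label{eqn:law}
\left(\frac2n\right)^{1/4}\le\kappa r_n^*\le\left(\frac{4}{n-2}\right)^{1/4}.
\ee

\section{Conclusion}\label{sec:conclusion}

We have written the connection and the metric of multi-step Fermi
coordinates as convergent series of integrals of the Riemann tensor,
whose first terms are the formulas of Kontou and Olum \cite{KO}.  The
condition $|R|X^2\ll1$ is replaced by $\kappa L<\pi/2$, and the bounds
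that hold in this region are attained in spaces of constant curvature.
In the Riemannian case the coordinates are one-to-one out to the same
value of $L$, unless the injectivity radius is reached first.  Thus,
for $n\ge2$, the guaranteed range does not depend on the number of
steps when it is measured by the length of the path.  When it is
measured by the Euclidean norm of the coordinates, it falls as
$n^{-1/4}$.

We have not found the optimal radius of injectivity in indefinite
signature, nor the optimal constants in Eqs.~(\ref{eqn:r0}) and
(\ref{eqn:law}).  The two sides of Eq.~(\ref{eqn:law}) differ by a
factor that tends to $2^{1/4}$.

\begin{thebibliography}{99}

\bibitem{MM} F.~K. Manasse and C.~W. Misner,
J. Math. Phys. \textbf{4}, 735 (1963).

\bibitem{KO} E.-A. Kontou and K.~D. Olum,
``Multi-step Fermi normal coordinates,'' arXiv:1207.4493.

\bibitem{Nesterov} A.~I. Nesterov,
Class. Quantum Grav. \textbf{16}, 465 (1999), arXiv:gr-qc/0010096.

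\bibitem{MSV} U.~M\"uller, C.~Schubert and A.~van de Ven,
``A closed formula for the Riemann normal coordinate expansion,''
arXiv:gr-qc/9712092.

\bibitem{Mukhopadhyay} P.~Mukhopadhyay,
``All order covariant tubular expansion,'' arXiv:1203.1151.

\bibitem{KC} D.~Klein and P.~Collas,
``Exact Fermi coordinates for a class of spacetimes,'' arXiv:0912.2779.

\bibitem{HHK} B.~Hoegl, S.~Hofmann and M.~Koegler,
``Physics in precision-dependent normal neighborhoods,'' arXiv:2007.15717.

\bibitem{CE} J.~Cheeger and D.~G. Ebin,
\emph{Comparison Theorems in Riemannian Geometry}
(North-Holland, Amsterdam, 1975).

\bibitem{CL} B.-L. Chen and P.~G. LeFloch,
``Injectivity radius of Lorentzian manifolds,'' arXiv:math/0612860.

\bibitem{MTW} C.~W. Misner, K.~S. Thorne and J.~A. Wheeler,
\emph{Gravitation} (Freeman, San Francisco, 1973).

\bibitem{Karcher} H.~Karcher, Proc. Amer. Math. Soc. \textbf{26}, 642 (1970);
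P.~Buser and H.~Karcher, \emph{Gromov's Almost Flat Manifolds},
Ast\'erisque \textbf{81} (1981), Ch.~6.

\bibitem{Driver} B.~K. Driver, J. Funct. Anal. \textbf{110}, 272 (1992).

\bibitem{Yu} C.~Yu,
``de Rham decomposition for Riemannian manifolds with boundary,''
arXiv:1911.04066.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed. (Cambridge University Press, 1952), Ch.~VII.

\bibitem{BFW} M.~Blau, D.~Frank and S.~Weiss,
``Fermi coordinates and Penrose limits,'' arXiv:hep-th/0603109.

\bibitem{Jost} J.~Jost, Manuscripta Math. \textbf{32}, 51 (1980).

\end{thebibliography}

\end{document}
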